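\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\defn}{\triangleq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{alg}{Algorithm}

\begin{document}

\title{Commitment Capacity of an Arbitrary Quantum Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many bits one party can commit to another per use of a memoryless quantum channel. The parties also share a free two-way noiseless quantum link, and either may cheat by arbitrary quantum operations. Each party is made to relay systems for the other, who checks their statistics against those of the channel. It is shown that every finite-dimensional channel reduces to a non-manipulable one, and that the commitment capacity is the maximum of twice the entropy exchange of the reduced channel minus the entropies of its classical input and output labels. Hence every channel supports commitment unless its reduced form is noiseless, and the quantum link doubles the commitment capacity of a binary symmetric channel. When the link is classical, the capacity is found for all non-redundant classical-quantum channels whose outputs span the operator space. It strictly exceeds the known non-interactive capacity.
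\end{abstract}
\begin{IEEEkeywords}
Commitment capacity, quantum channel, manipulation detection, Koashi--Imoto decomposition, physical-layer security.
\end{IEEEkeywords}

\section{Introduction}

Many protocols between distrustful parties require one of them to fix a value now and disclose it later. The value must stay hidden until it is disclosed, and it must be impossible to change in the meantime. This task is called commitment \cite{Blum}. Noiseless communication cannot provide it against unbounded adversaries, even when the communication is quantum \cite{Mayers,LoChau}. Noise that neither party controls can provide it \cite{CK}. A basic question follows: Which quantum channels support commitment, and at what rate?

For classical channels and protocols the question is well understood. In \cite{WNI}, the commitment capacity of a discrete memoryless channel is shown to be its maximum equivocation after redundant inputs are removed, and the extension to quantum channels is raised. Channels that a cheater partly controls are treated in \cite{CDN,WHT}. In \cite{HW}, the equivocation formula is established for channels with classical input and quantum output. The converse there covers non-interactive protocols and a restricted class of interactive ones, and the unrestricted case is left open. In \cite{DKSW}, trusted decoherence is shown to allow a quantum commitment protocol. In \cite{WTHR,WW}, quantum protocols that use trusted resources are bounded in terms of the entropy of those resources. To the best of our knowledge, neither the capacity nor the condition for its positivity has been known for general quantum channels.

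Our approach comes from a different problem. In \cite{GW}, Graves and Wong ask when a source can detect that an amplify-and-forward relay has altered its symbols. They show that an arbitrary attack on a block looks, in its empirical statistics, like a single-letter attack channel. If no single-letter attack other than the identity reproduces the expected statistics, which they call non-manipulability, then a relay that passes a statistical test has forwarded almost every symbol intact. We prove a quantum version of this principle and apply it twice. The receiver of the commitment first relays the channel outputs back to the sender, and so gives up his quantum information about them. The sender later relays everything to the receiver, and so is unable to alter her correlations with the environment of the channel. Each of these facts contributes one term to the capacity.

Several other ingredients are borrowed. The operations that preserve a family of states are described in \cite{KI,HJPW}, and that description also underlies the converses for blind compression in \cite{KW,Kuroiwa}. Our reduction of the channel input is the passage to the $C^*$-envelope of an operator system \cite{Arveson}. Bounding entropies on subspaces with few errors is standard in quantum cryptography \cite{Renner,BF}. Forcing a receiver to destroy information by measuring it appears in \cite{BBCS,BI}. Our converse extends the purification attacks of \cite{Mayers,LoChau,WTHR}.

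Section~\ref{sec:motivate} explains the idea informally on a binary symmetric channel, and Section~\ref{sec:model} gives the model. Section~\ref{sec:main} states the main result, a single-letter capacity formula for every quantum channel when the noiseless link is quantum. It also shows that interaction increases the capacity in the setting of \cite{HW}, where the link is classical. Examples are evaluated in Section~\ref{sec:examples}. All proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} concludes.

\section{Motivating Example}\label{sec:motivate}

Suppose that Alice sends uniform bits to Bob over a binary symmetric channel with crossover probability $p\in(0,\frac12)$. Bob's uncertainty about her bits is the binary entropy $h(p)$ per use. Alice cannot later misreport many of them, because Bob would see too many disagreements with what he received. She can therefore mask about $h(p)$ message bits per use with a hash of her inputs. No classical protocol does better \cite{WNI}.

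That protocol makes no use of the amount of Alice's uncertainty about Bob's bits. To use it, let Bob return each received bit as a qubit in the computational basis. He is now a relay, and Alice can test him against her inputs. If he passes, almost every qubit carries a bit of which the environment has a copy. He then knows almost nothing about the values of the qubits in the Hadamard basis. Alice can mask further message bits with these values, provided that she does so coherently.

Bob must in turn keep Alice from tampering with the qubits. He secretly replaces a few of them by halves of Bell pairs, and demands all of them back when the commitment is opened. Now Alice is the relay. Given her input, each genuine qubit shares $h(p)$ ebits with the environment, and she has to preserve this entanglement in order to pass. This suggests a second contribution of $h(p)$ bits per use. Theorem~\ref{thm:main} below confirms that the capacity is exactly $2h(p)$.

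\section{System Model}\label{sec:model}

\subsection{Notation}
All systems are finite-dimensional, $|A|$ is the dimension of $A$, and logarithms are binary. A channel is a completely positive trace-preserving map, and $\cN^*$ is the adjoint of $\cN$. A subscript naming systems denotes the marginal on them. For a vector $v$, $v_A$ is the marginal of $\proj{v}$. We write $\|\cdot\|$ for the vector and operator norms, $\|\cdot\|_1$ for the trace norm, and $S$ and $H$ for the von Neumann and Shannon entropies. Identity factors are often omitted. If $W$ is an operator on one system, then $\overline W\defn\frac1n\sum_{i=1}^nW_i$ is its average over $n$ copies of the system.

\subsection{Channel model}
Alice is connected to Bob by a memoryless channel $\cN$ from $A$ to $B$. Neither party has access to the environment of $\cN$. They also have free use of a two-way noiseless link, which is quantum unless stated otherwise. A cheating party may apply any quantum operation to the systems that it holds. In particular, Alice may entangle her inputs with each other and with her memory.

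\subsection{Commitment protocols}
A protocol has finitely many rounds in a fixed order. In the commit phase, Alice holds a string $m\in\{0,1\}^\ell$, and $n$ uses of $\cN$ are interleaved arbitrarily with uses of the link. In the opening phase the parties communicate further over the link, after which Bob outputs a string or rejects.

\begin{define}\textbf{(Secure commitment)}
The protocol is $\epsilon$-secure if it has the following properties:
\begin{enumerate}
\item (Correctness) If both parties are honest, then for every $m$ Bob outputs $m$ with probability at least $1-\epsilon$.
\item (Hiding) If Alice is honest, then for every strategy of Bob, his states at the end of the commit phase for any two strings are within trace distance $\epsilon$.
\item (Binding) Let Bob be honest. For every strategy of Alice in the commit phase, every two continuations of it in the opening phase, and every $\cS\subseteq\{0,1\}^\ell$,
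\[
{\Pr}_0(\text{Bob outputs a string in }\cS)+{\Pr}_1(\text{Bob outputs a string not in }\cS)\le1+\epsilon ,
\]
where the subscript indicates the continuation.
\end{enumerate}
\end{define}
The commitment capacity $C_q(\cN)$ is the supremum of $\liminf_n\ell/n$ over sequences of protocols with $\epsilon\to0$. We write $C_c(\cN)$ for the capacity when the link is classical. Since honest parties can measure all messages on the link, $C_c\le C_q$.

\section{Commitment Capacity}\label{sec:main}

\subsection{Main result}
A party can always read, without being noticed, a classical label that the channel itself measures. The quantum counterpart of the condition in \cite{GW} says that nothing else goes unnoticed:

\begin{define}\label{def:nm}\textbf{(Non-manipulable channel)}
Let $\{P_j\}$ and $\{Q_k\}$ be families of non-zero orthogonal projectors that sum to the identity on $A$ and on $B$, respectively. The channel $\cN$ is non-manipulable with these labels if
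\begin{enumerate}
\item $\cN(\rho)=\sum_{j,k}Q_k\cN(P_j\rho P_j)Q_k$ for all $\rho$,
\item every channel $\Phi$ on $A$ with $\cN\circ\Phi=\cN$ has its Kraus operators in the span of $\{P_j\}$, and
\item every channel $\Phi$ on $B$ with $\Phi\circ\cN=\cN$ has its Kraus operators in the span of $\{Q_k\}$.
\end{enumerate}
\end{define}
Condition 3) implies that $\cN(I)$ has full rank, since otherwise $\Phi$ could map its kernel into its support. Section~\ref{sec:check} reduces every channel to a non-manipulable one with the same capacity.

Let $V_0:A\to BE_0$ be a Stinespring isometry of a non-manipulable $\cN$. For a block-diagonal state $\rho=\sum_jP_j\rho P_j$, define
\[
\omega_{JKE_0}\defn\sum_{j,k}\proj{j,k}\otimes\tr_B\big(Q_kV_0P_j\rho P_jV_0^\dagger\big)
\]
and, with all entropies evaluated on $\omega$,
\begin{equation}\label{e:C}
C(\rho)\defn S(JE_0|K)+S(KE_0|J)=H(J|K)+H(K|J)+2S(E_0|JK).
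\end{equation}
This function is continuous and concave. It equals $2S_e(\rho)-H(J)-H(K)$, where the entropy exchange $S_e(\rho)$ is the entropy of the state obtained by applying $\id\otimes\cN$ to a purification of $\rho$.

\begin{theorem}\label{thm:main}\textbf{(Commitment capacity)}
If $\cN$ is non-manipulable, then
\[
C_q(\cN)=\max_\rho C(\rho),
\]
where the maximum is over block-diagonal states. Every $\epsilon$-secure protocol satisfies $(1-8\sqrt\epsilon)\,\ell\le nC_q(\cN)+3$.
\end{theorem}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item A non-manipulable $\cN$ has $C_q(\cN)=0$ if and only if $\cN(\rho)=\sum_jUP_j\rho P_jU^\dagger$ for a unitary $U$.
\item If $\cN$ is invertible as a linear map, then $C_q(\cN)=2\max_\rho S_e(\rho)$.
\item Let $\cN$ be a classical channel with input $J$ and output $K$. Suppose that no input has an output distribution that is a mixture of those of the other inputs, and that no two outputs have proportional likelihoods. Then $C_q(\cN)=\max\,[H(J|K)+H(K|J)]$, where the maximum is over input distributions.
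\end{enumerate}
\end{cor}

The method also applies to a classical link. A classical-quantum channel measures its input to obtain a letter $j$ from an alphabet of size $|J|$, and outputs a state $\rho_j$. It is non-redundant if no $\rho_j$ is a mixture of the others. Its non-interactive capacity is then $\max S(J|B)$ \cite{HW}.

\begin{theorem}\label{thm:cl}\textbf{(Classical link)}
If $\cN$ is a non-redundant classical-quantum channel whose outputs $\rho_j$ span the space of operators on $B$, then $C_c(\cN)=\log|J|$.
\end{theorem}
When $|B|\ge2$, this is strictly larger than $\max S(J|B)$. Thus the equivocation formula does not extend to unrestricted interactive protocols.

\subsection{Reduction to a non-manipulable channel}\label{sec:check}
We use the Koashi--Imoto theorem \cite{KI,HJPW}. For a family of states whose supports together span $B$, it gives a decomposition $B=\bigoplus_kB_k\otimes N_k$ with two properties. Every state in the family has the form $\bigoplus_k\alpha_k\otimes\beta_k$, where the states $\beta_k$ on $N_k$ are common to the family. Every channel that fixes all states in the family has Kraus operators of the form $\bigoplus_kI_{B_k}\otimes\Upsilon_k$.

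\begin{alg}\label{alg}\textbf{(Reduced form)}
Repeat the following steps until none of them lowers $|A|$ or $|B|$:
\begin{enumerate}
\item Restrict $B$ to the support of $\cN(I)$. Take the Koashi--Imoto decomposition of the family of all outputs, and trace out the factors $N_k$.
\item Choose a channel $\Phi$ of maximal Choi rank subject to $\cN\circ\Phi=\cN$. Let $\Phi_\infty=\lim_t\frac1t\sum_{i=1}^t\Phi^i$, and restrict $A$ to the support of $\Phi_\infty(I)$.
\item Decompose $A=\bigoplus_jA_j\otimes N'_j$ so that the algebra generated by the range of $\cN^*$ consists of all operators $\bigoplus_jW_j\otimes I_{N'_j}$. Remove the factors $N_j'$.
\end{enumerate}
Finally let $P_j$ and $Q_k$ be the projectors onto $A_j$ and $B_k$.
\end{alg}

\begin{theorem}\label{thm:reduce}
For every channel, Algorithm~\ref{alg} ends with a non-manipulable channel that has the same commitment capacity.
\end{theorem}
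Theorems~\ref{thm:main} and~\ref{thm:reduce} together determine $C_q$ for all channels.

\section{Numerical Examples}\label{sec:examples}

\subsection{Motivating example}
For the binary symmetric channel, $H(K|J)=h(p)$, and $H(J|K)$ attains its maximum $h(p)$ at the uniform input. Part 3) of Corollary~\ref{cor:main} gives $C_q=2h(p)$. At $p=0.1$ this is $0.938$ bits per use, against $0.469$ for classical protocols.

\subsection{Quantum examples}
Table~\ref{tb} lists three qubit channels. The first two are invertible, so part 2) of the corollary applies. The erasure channel is injective, so its input label is trivial. A channel that fixes all of its outputs fixes the difference of any two orthogonal pure qubit states. It therefore fixes each such state, and then also the erasure flag. Hence the output label only tells whether an erasure occurred.

\begin{table}[h]
\centering
\caption{Commitment capacities of some qubit channels.}\label{tb}
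\begin{tabular}{|l|c|c|}
\hline
Channel & $C_q$ & $p=0.1$\\ \hline
Depolarizing, total Pauli error probability $p<\frac34$ & $2h(p)+2p\log3$ & $1.255$\\ \hline
Amplitude damping, decay probability $p<1$ & $2h(\min\{p,\frac12\})$ & $0.938$\\ \hline
Erasure, erasure probability $0<p<1$ & $h(p)+2p$ & $0.669$\\ \hline
\end{tabular}
\end{table}

Next consider four qubit states whose Bloch vectors have length $1-2p>0$ and point to the vertices of a regular tetrahedron. The non-interactive capacity of this classical-quantum channel is $1+h(p)$. Theorem~\ref{thm:cl} gives $C_c=2$, and Theorem~\ref{thm:main} gives $C_q=2+2h(p)$.

\subsection{Counter-example}
The labels cannot be ignored. A qubit channel that flips the phase with probability $p<\frac12$ is invertible, and $C_q=2h(p)$. At $p=\frac12$ the maximal entropy exchange is $1$, but both parties can now read the computational basis unnoticed. The labels become $J=K$, and the capacity drops to $0$.

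\section{Proofs of Capacity Results}\label{sec:proofs}

Besides Uhlmann's theorem and the basic entropy inequalities, we use the following known results. In F1 and F2, $\sigma_{YF}\ge0$ has trace at most $1$, and $\sigma_{YF}\le\lambda I_Y\otimes\zeta_F$ for some $\zeta_F\ge0$ of trace at most $1$.
\begin{itemize}
\item[F1] (Decoupling \cite{DBWR,SDTR}) Let $Y$ be a subspace of two qubit registers $X_1X_2$, and let $g$ be a uniformly random Clifford unitary on them. Then
\[
\mathbb E_g\big\|\tr_{X_2}(g\sigma g^\dagger)-|X_1|^{-1}I\otimes\sigma_F\big\|_1\le\sqrt{\lambda|X_1|/|X_2|}.
\]
\item[F2] (Privacy amplification \cite{Renner}) Let $Y$ be classical. Given $F$, the hash function, and any function of $Y$ with $N$ values, a two-universal hash of $Y$ to $\ell$ bits is within $\sqrt{2^\ell N\lambda}$ of uniform in trace norm.
\item[F3] (\cite{HN}) For projectors $\{\Xi_m\}$, there is a measurement $\{\Lambda_m\}$ with $I-\Lambda_m\le2(I-\Xi_m)+4\sum_{m'\ne m}\Xi_{m'}$.
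\item[F4] (\cite{BK}) The success probability of the pretty good measurement is at least the square of the optimal success probability.
\item[F5] (\cite{Winter}) If $M$ is uniform on $\{0,1\}^\ell$ and the states of $F$ given $M$ are pairwise within trace distance $\epsilon$, then $I(M;F)\le2\epsilon\ell+2$.
\end{itemize}
We first prove the detection principle. We then bound the spectra of the states that pass its test, and use the bounds to prove the capacity theorems.

\subsection{Detecting manipulation of quantum systems}
An adversary returns a system $X$ to a tester who holds a system $D$. Neither holds the environment $E$. Write $Z=DE$.

\begin{define}\textbf{(Observation model)}
An observation model consists of a channel $\cM$ with output $Z$, a map $\Delta$ on $XD$ that is either the identity or the dephasing in a fixed basis, and a state $\tau=\Delta(\tau)$. A state $\sigma$ on $XZ$ is undetectable if $\Delta(\sigma_{XD})=\tau$ and $\sigma_Z=\cM(\chi)$ for some state $\chi$. A vector $v$ in $(XZ)^nF$, with $F$ arbitrary, is an attack vector if $v_{Z^n}\le\cM^{\otimes n}(\chi)$ for some state $\chi$ of the $n$ inputs.
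\end{define}

As in \cite{GW}, a separating hyperplane makes the single-letter condition quantitative:
\begin{lemma}\label{lem:sep}
Let $H$ be a Hermitian operator on $XZ$ with $\tr H\sigma\le0$ for all undetectable $\sigma$, and let $\delta>0$. There are Hermitian operators $W=\Delta(W)$ on $XD$ and $W'$ on $Z$ such that
\[
\tr W\tau=0,\qquad\cM^*(W')\le0,\qquad H\le\delta I+W+W'.
\]
\end{lemma}
\begin{IEEEproof}
The continuous function $d(\sigma,\chi)=\|\Delta(\sigma_{XD})-\tau\|_1+\|\sigma_Z-\cM(\chi)\|_1$ is positive on the compact set where $\tr H\sigma\ge\delta$. Hence there is a $\lambda>0$ with $\tr H\sigma-\lambda d(\sigma,\chi)\le\delta$ for all states $\sigma$ and $\chi$. Write each trace norm as a maximum over Hermitian contractions. The minimax theorem gives Hermitian $W$ and $W'$ such that, for all $\sigma$ and $\chi$,
\[
\tr H\sigma-\tr W(\Delta(\sigma_{XD})-\tau)-\tr W'(\sigma_Z-\cM(\chi))\le\delta .
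\]
This inequality is unchanged if we replace $W$ by $\Delta(W)$, or add multiples of $I$ to $W$ and $W'$. So we may assume that $\tr W\tau=0$ and that the largest eigenvalue of $\cM^*(W')$ is $0$. Taking $\chi$ to be a corresponding eigenstate gives the last claim.
\end{IEEEproof}

\begin{theorem}\label{thm:detect}
Let $H$ be as in Lemma~\ref{lem:sep}, let $\nu>0$, and let $\Gamma$ be the spectral projector of $\overline H$ for $(-\infty,\nu]$. There are $\xi>0$ and, for each $n$, an operator $0\le T\le I$ on $(XD)^n$ fixed by $\Delta^{\otimes n}$, such that as $n\to\infty$:
\begin{enumerate}
\item $\tr T\tau'^{\otimes n}\to1$ for every state $\tau'$ with $\|\Delta(\tau')-\tau\|_1\le\xi$.
\item $\|(I-\Gamma)Tv\|\to0$ and $\|(I-\Gamma)\sqrt Tv\|\to0$, uniformly over attack vectors $v$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:sep} with $\delta=\nu/4$. Let $f,b:\mathbb R\to[0,1]$ be continuous, with $f=1$ on $(-\infty,\delta/2]$, $f=0$ on $[\delta,\infty)$, $b=0$ on $(-\infty,3\delta]$, and $b=1$ on $[4\delta,\infty)$. Set $T=f(\overline W)$, and choose $\xi$ so that $\xi\|W\|\le\delta/4$. Property 1) is the law of large numbers.

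The averages $\overline H$, $\overline W$, and $\overline{W'}$ are bounded, and their commutators have norm $O(1/n)$. We use a familiar device for such observables (see \cite{Ogata}). Take the $C^*$-algebra of bounded sequences of operators, indexed by $n$, modulo the sequences that tend to $0$. The three averages define commuting Hermitian elements $\mathsf h,\mathsf w,\mathsf w'$ of it, with $\mathsf h\le\delta+\mathsf w+\mathsf w'$. Their joint spectrum obeys the same inequality. Therefore $b(\mathsf h)f(\mathsf w)^af(\mathsf w')=0$ for $a\in\{\frac12,1\}$, which means that
\begin{equation}\label{e:prod}
\|b(\overline H)\,T^af(\overline{W'})\|\to0 .
\end{equation}

Let $t>0$ satisfy $t\|W'\|\le1$. Then $0\le\cM^*(e^{tW'})\le(1+t^2\|W'\|^2)I$, because $\cM^*(W')\le0$. For every attack vector, Markov's inequality gives
\[
\|(I-f(\overline{W'}))v\|^2\le e^{-nt\delta/2}\,\|\cM^*(e^{tW'})\|^n\le e^{-n(t\delta/2-t^2\|W'\|^2)},
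\]
which tends to $0$ for small $t$. Combining this with (\ref{e:prod}) and $I-\Gamma=(I-\Gamma)b(\overline H)$ proves 2).
\end{IEEEproof}

\subsection{Bounding the spectra of tested states}
\begin{define}\textbf{(Rigid model)}
An observation model is rigid if there are orthogonal projectors $L_j$ summing to $I_{XZ}$, unit vectors $\psi_j=L_j\psi_j$, and a probability distribution $(p_j)$, such that $\langle\psi_j|\sigma|\psi_j\rangle=p_j$ for all $j$ and all undetectable $\sigma$.
\end{define}
For $\bj=(j_1,\ldots,j_n)$, write $L_\bj=L_{j_1}\otimes\cdots\otimes L_{j_n}$.

\begin{lemma}\label{lem:flat}
In a rigid model, let $Y$ be a subsystem of $XZ$, and put $s_j=S((\psi_j)_Y)$ and $s=\sum_jp_js_j$. For every $\nu>0$, the operator $H$ in Theorem~\ref{thm:detect} can be chosen so that each $\Gamma_\bj\defn\Gamma L_\bj$ is a projector, and there are projectors $\Pi_\bj$ on $Y^n$ with
\begin{equation}\label{e:flat}
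\rank\Gamma_\bj\le2^{n\nu},\qquad\|(I-\Pi_\bj)\Gamma_\bj\|^2\le2^{-cn},\qquad\Pi_\bj(\Gamma_\bj)_{Y^n}\Pi_\bj\le2^{-n(s-5\nu)}I .
\end{equation}
Here $c>0$ does not depend on $n$ or $\bj$.
\end{lemma}
\begin{IEEEproof}
Let $d=|XZ|$. Choose $\alpha>1$ so that the R\'enyi entropies satisfy $S_\alpha((\psi_j)_Y)\ge s_j-\nu$ for all $j$, and put $\beta=1-1/\alpha$. Choose $\eta\in(0,\frac12)$ with $h(\eta)+\eta\log d\le\beta\nu/2$. Define
\[
H=\frac{\nu+\log d}{\eta}\Big(I-\sum_j\proj{\psi_j}\Big)+sI-\sum_js_jL_j .
\]
By rigidity, $\tr H\sigma=0$ for all undetectable $\sigma$.

Extend each $\psi_j$ to an orthonormal basis of the range of $L_j$. The resulting basis diagonalizes $H$, so $\Gamma_\bj$ projects onto the span of some product basis vectors $e$. Each such $e$ differs from $\bigotimes_i\psi_{j_i}$ in at most $\eta n$ places, and its labels satisfy $\sum_is_{j_i}\ge n(s-\nu)$. Consequently
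\[
\rank\Gamma_\bj\le2^{n\beta\nu/2}\qquad\text{and}\qquad S_\alpha(e_{Y^n})\ge n(s-2\nu-\eta\log d)\ge n(s-3\nu).
\]
Let $\Pi_\bj$ be the spectral projector of $(\Gamma_\bj)_{Y^n}$ for eigenvalues at most $2^{-n(s-5\nu)}$. Then $I-\Pi_\bj$ has rank at most $2^{n(s-4\nu)}$. H\"older's inequality gives
\[
\tr(I-\Pi_\bj)e_{Y^n}\le\big(\rank(I-\Pi_\bj)\big)^\beta\,2^{-\beta S_\alpha(e_{Y^n})}\le2^{-n\beta\nu}.
\]
Summing over $e$ yields $\tr(I-\Pi_\bj)\Gamma_\bj\le2^{-n\beta\nu/2}$. This proves (\ref{e:flat}) with $c=\beta\nu/2$.
\end{IEEEproof}

\begin{lemma}\label{lem:min}
In Lemma~\ref{lem:flat}, suppose that the $L_j$ act only on systems outside $Y$. Then, uniformly over attack vectors $v$, the vector $\sqrt Tv$ is within $o(1)$ of a vector $\tilde u$ with $\|\tilde u\|\le1$ and
\[
\tilde u_{Y^nF}\le2^{-n(s-6\nu)}I\otimes\zeta_F ,
\]
where $\zeta_F\ge0$ has trace at most $1$.
\end{lemma}
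\begin{IEEEproof}
By Theorem~\ref{thm:detect}, $\sqrt Tv$ is within $o(1)$ of $u=\Gamma\sqrt Tv$. Put $u^\bj=\Gamma_\bj u$ and $\tilde u=\sum_\bj\Pi_\bj u^\bj$. Terms with different $\bj$ are orthogonal on the systems outside $Y^nF$. Thus $\|\tilde u\|\le1$ and $\|u-\tilde u\|^2\le2^{-cn}$, and $\tilde u_{Y^nF}$ contains no cross terms. The Cauchy--Schwarz inequality gives $\proj{u^\bj}\le(\rank\Gamma_\bj)\,\Gamma_\bj\otimes u^\bj_F$. Conjugate by $\Pi_\bj$, take the marginal on $Y^nF$, use (\ref{e:flat}), and sum over $\bj$. The claim follows with $\zeta_F=u_F$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
Let $E=E_0JK$. By condition 1) of Definition~\ref{def:nm}, the isometry
\[
V=\sum_{j,k}Q_kV_0P_j\otimes\ket{j,k}
\]
from $A$ to $BE$ dilates $\cN$. We use this dilation throughout.

\subsubsection{Achievability}
By continuity, it suffices to achieve $C(\rho)$ for block-diagonal $\rho$ of full rank. Let $\varphi$ be a purification of $\rho$ on $RA$, with $|R|=|A|$. Let $B'$ and $B''$ be copies of $B$, let $\mu$ be a maximally entangled vector on $BB''$, and let $D=\mathbb C\ket{\bot}\oplus B'B''$. For $0<\theta<1$, define the isometry $\Theta:B\to BD$ by
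\[
\Theta\ket{x}=\sqrt{1-\theta}\,\ket{x}_B\ket\bot+\sqrt\theta\,\ket{x}_{B'}\ket\mu_{BB''}.
\]
In the second branch, Bob keeps the channel output and substitutes half of $\mu$ for it. Write $\psi^0=V\varphi$ and $\psi=\Theta V\varphi$. We need two observation models, both with $\Delta$ the identity.
\begin{itemize}
\item In Model 1, Bob returns $B$ and Alice holds $R$. The channel $\cM$ has trivial input and prepares $\psi^0_{RE}$, and $\tau=\psi^0_{RB}$.
\item In Model 2, Alice returns $RB$ and Bob holds $D$. Here $\cM(\chi)=\tr_B(\Theta V\chi V^\dagger\Theta^\dagger)$ and $\tau=\psi_{RBD}$.
\end{itemize}

\begin{lemma}\label{lem:rigid}
Model 1 is rigid, with $L_k=\proj{k}_K$ and unit vectors proportional to $L_k\psi^0$. Model 2 is rigid, with $L_j=\proj{j}_J$ and unit vectors proportional to $L_j\psi$. In both cases the probabilities are the squared norms of these components.
\end{lemma}
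\begin{IEEEproof}
We use the fact that every extension of a state is obtained from a purification by a channel on the purifying system.

In Model 1, an undetectable $\sigma$ is thus obtained from $\psi^0$ by a channel $\Phi$ on $B$. Since $\sigma_{RB}=\psi^0_{RB}$ and $\varphi$ has full Schmidt rank, $\Phi\circ\cN=\cN$. So the Kraus operators of $\Phi$ are $\sum_kc_{ik}Q_k$, with $\sum_i|c_{ik}|^2=1$. As $Q_k\psi^0=L_k\psi^0$, rigidity follows.

In Model 2, let $\sigma$ be undetectable with $\sigma_{DE}=\cM(\chi)$. Let $\hat\chi$ be a pure state on $FA$ that extends $\chi$ and has full rank on $F$. Then $\sigma$ is obtained from $\Theta V\hat\chi V^\dagger\Theta^\dagger$ by a channel $\Psi$ from $FB$ to $RB$. Project $D$ onto $B'B''$ in the equality $\sigma_{RBD}=\tau$. This gives
\begin{equation}\label{e:trap}
\Psi\big(\cN(\hat\chi)_{FB'}\otimes\proj\mu\big)=\cN(\proj\varphi)_{RB'}\otimes\proj\mu .
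\end{equation}
The right side is pure on $BB''$. Hence each Kraus operator of $\Psi$ maps $F\otimes\mu$ into $R\otimes\mu$. Because $\mu$ is maximally entangled, this forces $\Psi=\Psi'\otimes\id_B$ for a channel $\Psi'$ from $F$ to $R$.

Put $\gamma_{RA}=\Psi'(\hat\chi)$. Then $\sigma=\Theta V\gamma V^\dagger\Theta^\dagger$, and (\ref{e:trap}) says that $\cN(\gamma)=\cN(\proj\varphi)$. In particular $\gamma_R=\varphi_R$. So $\gamma=\Phi(\proj\varphi)$ for a channel $\Phi$ on $A$, and $\cN\circ\Phi=\cN$. The Kraus operators of $\Phi$ lie in the span of $\{P_j\}$. Since $\Theta VP_j\varphi=L_j\psi$, rigidity follows as before.
\end{IEEEproof}

Fix $\nu>0$. Apply Lemma~\ref{lem:flat} and Theorem~\ref{thm:detect} to Model 1 with $Y=RB$. This gives a test $T_1$ and a tolerance $\xi$. The entropy parameter is $s^{(1)}=S(JE_0|K)$, because each $L_k\psi^0$ is a pure state on $RBE$.

For Model 2, take $Y=Z=DE$. Its entropy parameter $s^{(2)}$ tends to $S(KE_0|J)$ as $\theta\to0$. Choose $\theta\le\xi/2$ so small that $s^{(1)}+s^{(2)}\ge C(\rho)-\nu$. Let $T_2$, $\Gamma$, $\Gamma_\bj$, and $\Pi_\bj$ be the resulting operators for Model 2.

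Set $\ell=\lfloor n(s^{(1)}+s^{(2)}-14\nu)\rfloor$, which we may assume to be positive. Embed $(RB)^n$ in qubit registers $X_1X_2$ with
\[
\log|X_1|-\log|X_2|=\lfloor n(s^{(1)}-7\nu)\rfloor .
\]
Let $\mathcal G$ be the set of all tuples $g=(g_m)_{m\in\{0,1\}^\ell}$ of Clifford unitaries on $X_1X_2$. Define isometries on $(RB)^n$ by
\[
U_m=|\mathcal G|^{-1/2}\sum_{g\in\mathcal G}\ket g_{G_1}\ket g_{G_2}\otimes g_m .
\]
The choice of $g$ is kept in superposition so that Bob can later verify that it was unbiased. The protocol is as follows.
\begin{enumerate}
\item Alice prepares $\varphi^{\otimes n}$ and sends $A^n$ through the channel.
\item After all outputs have arrived, Bob applies $\Theta^{\otimes n}$, keeps $D^n$, and returns $B^n$.
\item Alice measures $(RB)^n$ with Kraus operators $\sqrt{T_1}$ and $\sqrt{I-T_1}$, and aborts on the second outcome. Otherwise she applies $U_m$ and sends $G_1X_1$. This ends the commit phase.
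\item To open, Alice sends $m$ and $G_2X_2$. Bob checks that $G_1G_2X_1X_2$ lies in the range of $U_m$, applies $U_m^\dagger$, and performs the test $T_2$ on $(RBD)^n$. He outputs $m$ if both checks succeed and Alice has not aborted.
\end{enumerate}

\paragraph{Correctness}
After step 2) the honest state is $\psi^{\otimes n}$, and $\|\psi_{RB}-\psi^0_{RB}\|_1\le2\theta\le\xi$. Alice's test therefore succeeds with probability tending to $1$, and changes the vector by $o(1)$. Bob then undoes $U_m$ exactly, and his test succeeds with probability tending to $1$.

\paragraph{Hiding}
Purify Bob's strategy and let $F$ be all that he keeps. The state after step 2) is an attack vector of Model 1. The branch in which Alice aborts does not depend on $m$. In the other branch, Lemma~\ref{lem:min} lets us replace the state by $\tilde u$, which does not depend on $m$, at a cost of $o(1)$. Since Alice keeps $G_2$, the register $G_1$ holds a uniform classical $g$. By F1, the state of $G_1X_1F$ is within $2^{-n\nu/2}$ of the product of $\tilde u_F$ with a maximally mixed state. This holds for every $m$.

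\paragraph{Binding}
We first construct a measurement $\{\Lambda_m\}$ on $G_1X_1Z^n$ such that
\begin{equation}\label{e:extract}
\max_m\big\|(I-\Lambda_m)^{1/2}U_m\Gamma\big\|\to0 .
\end{equation}
It is used only in the analysis. Fix $g$ and $\bj$, and put
\[
\sigma_m=\tr_{X_2}\big(g_m\Pi_\bj\Gamma_\bj\Pi_\bj g_m^\dagger\big).
\]
Let $\Xi_m$ be the projector onto the support of $\sigma_m$. By (\ref{e:flat}), $\rank\Xi_m\le|X_2|2^{n\nu}$. Averaging over $g_m$ makes $X_1$ maximally mixed, so (\ref{e:flat}) also gives $\mathbb E\,\sigma_m\le2^{-n(s^{(2)}-5\nu)}I/|X_1|$. Let $\{\Lambda_m^{g,\bj}\}$ be the measurement from F3. As $\sigma_m$ and $\Xi_{m'}$ are independent for $m'\ne m$,
\begin{equation}\label{e:pack}
\mathbb E_g\tr(I-\Lambda_m^{g,\bj})\sigma_m\le4\cdot2^\ell\,\frac{|X_2|}{|X_1|}\,2^{-n(s^{(2)}-6\nu)}\le8\cdot2^{-n\nu}.
\end{equation}
Define $\Lambda_m=\sum_{g,\bj}\proj g_{G_1}\otimes L_\bj\Lambda_m^{g,\bj}L_\bj$. Let $u$ be a unit vector in the range of $\Gamma$, and put $u^\bj=\Gamma_\bj u$. Splitting $u^\bj$ into $\Pi_\bj u^\bj$ and $(I-\Pi_\bj)u^\bj$, we get from (\ref{e:flat}) and (\ref{e:pack}) that
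\[
\big\|(I-\Lambda_m)^{1/2}U_mu\big\|^2=\sum_\bj\mathbb E_g\big\|(I-\Lambda_m^{g,\bj})^{1/2}g_mu^\bj\big\|^2\le16\cdot2^{-n\nu}+2\cdot2^{-cn}.
\]
This proves (\ref{e:extract}).

Now purify any strategy of Alice. She gains nothing by aborting, so assume that she does not. Let $\Omega=\sum_m\ket m\otimes\Omega^m$ be the global vector just before Bob's final checks, where $m$ is the announced string. Nobody has acted on $Z^n$ since step 2). Hence $\Omega_{Z^n}=\cM^{\otimes n}(\chi)$, where $\chi$ is Alice's joint input state.

For a set $\cS$ of strings, put $v=\sum_{m\in\cS}\ket m\otimes U_m^\dagger\Omega^m$. It is obtained from $\Omega$ by a contraction that acts outside $Z^n$, so it is an attack vector of Model 2. Write $U=\sum_m\proj m\otimes U_m$ and $w=T_2v$. Bob outputs a string in $\cS$ with probability
\[
p=\langle v|T_2|v\rangle=\langle\Omega|U|w\rangle ,
\]
and $\|w\|^2\le p$. By Theorem~\ref{thm:detect}, $w$ is within $o(1)$ of $\Gamma w$.

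Let $\Lambda_\cS=\sum_{m\in\cS}\Lambda_m$ and $q_\cS=\langle\Omega|\Lambda_\cS|\Omega\rangle$. For $m\in\cS$ we have $0\le I-\Lambda_\cS\le I-\Lambda_m$. So (\ref{e:extract}) gives $\|(I-\Lambda_\cS)Uw\|=o(1)$, and
\[
p\le\|\Lambda_\cS\Omega\|\,\|w\|+o(1)\le\sqrt{q_\cS\,p}+o(1)\le\tfrac12(q_\cS+p)+o(1).
\]
Thus $p\le q_\cS+o(1)$, uniformly over strategies and sets. The number $q_\cS$ depends only on the state of $G_1X_1Z^n$, which is fixed in the commit phase. Its values for $\cS$ and for the complement of $\cS$ sum to $1$. This proves binding. Letting $\nu\to0$ shows that $C(\rho)$ is achievable.

\subsubsection{Converse}
Take any $\epsilon$-secure protocol. Let both parties follow it coherently, keeping every system that they would have discarded. In addition, let Alice copy the label $j$ before each channel use, and let Bob copy the label $k$ after it. Since $V$ records both labels in $E$, these copies are equivalent to copies taken from the environment. They do not affect the other party or the outcome of the protocol.

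Start Alice in the state $2^{-\ell/2}\sum_m\ket m_M\ket m$, with the second register as her input. At the end of the commit phase we have a pure state on $M\hat A\hat BE^n$, where $\hat A$ is the rest of Alice's system and $\hat B$ is Bob's. The register $M$ is classical once $\hat A$ is traced out, and
\begin{equation}\label{e:chain}
\ell=I(M;\hat B)+I(M;E^n|\hat B)+S(M|\hat BE^n).
\end{equation}
By hiding and F5, the first term is at most $2\epsilon\ell+2$.

Purity gives $I(M;E^n|\hat B)=S(E^n|\hat B)+S(E^n|\hat A)$. The output labels can be read from $\hat B$, and the input labels from $\hat A$. By data processing and strong subadditivity,
\[
I(M;E^n|\hat B)\le\sum_{i=1}^nC(\rho_i)\le n\max_\rho C(\rho),
\]
where $\rho_i$ is the input state of the $i$th use. This state is block-diagonal because Alice has copied its label.

To bound the last term of (\ref{e:chain}), fix a non-zero $r\in\{0,1\}^\ell$. Let $\Omega^0$ and $\Omega^1$ be the global states conditioned on the parity $r\cdot M$ being $0$ and $1$. Let $f$ be the root fidelity of their marginals on $\hat BE^n$. A cheating Alice can produce $\Omega^0$ by starting from the corresponding superposition. If she then opens honestly, Bob outputs a string of parity $0$ with probability at least $1-\epsilon$.

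Alternatively, by Uhlmann's theorem, she can apply a unitary on $M\hat A$ to reach a state whose overlap with $\Omega^1$ is $f$, and then open honestly. By binding, Bob now outputs a string of parity $1$ with probability at most $2\epsilon$. From $\Omega^1$ itself he does so with probability at least $1-\epsilon$. Monotonicity of the fidelity yields $f\le\sqrt{2\epsilon}+\sqrt\epsilon\le3\sqrt\epsilon$.

Thus $r\cdot M$ can be guessed from $\hat BE^n$ with probability at least $1-f/2$. Let $\hat M$ be the outcome of the pretty good measurement for $M$. As observed in \cite{KT}, its coarse-graining $r\cdot\hat M$ is the pretty good measurement for $r\cdot M$. By F4, $\Pr(r\cdot\hat M\ne r\cdot M)\le3\sqrt\epsilon$. Averaging over all $r$ gives $\Pr(\hat M\ne M)\le6\sqrt\epsilon$. Fano's inequality now gives $S(M|\hat BE^n)\le1+6\sqrt\epsilon\,\ell$. Substituting the three bounds into (\ref{e:chain}) completes the proof of Theorem~\ref{thm:main}.

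\subsubsection{Corollary~\ref{cor:main}}
Suppose that $C_q=0$. Then the three non-negative terms on the right of (\ref{e:C}) vanish at $\rho=I/|A|$. So the input and output labels are in bijection, and $\cN$ has a pure Choi state on each input block. It is therefore an isometry from each input block into the matching output block. These isometries are onto, since $\cN(I)$ has full rank. The reverse implication in part 1) is immediate from (\ref{e:C}).

In part 2), each of the equations $\cN\circ\Phi=\cN$ and $\Phi\circ\cN=\cN$ forces $\Phi=\id$. So $\cN$ is non-manipulable with trivial labels.

In part 3), take the input and output letters as labels. A channel $\Phi$ as in Definition~\ref{def:nm} induces a stochastic matrix on the letters. On the input side this matrix is the identity by the hypothesis on mixtures. On the output side it is the identity by \cite[Theorem 2]{GW}, which shows that only the identity preserves all output distributions when no two outputs have proportional likelihoods. Hence the Kraus operators of $\Phi$ are diagonal. Finally, $S(E_0|JK)=0$.

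\subsection{Proof of Theorem~\ref{thm:cl}}

\subsubsection{Achievability}
Treat $t$ channel uses as one, so that $j$ now ranges over $|J|^t$ letters. The product outputs still span the operator space. They are non-redundant, as can be seen from their marginals.

Let $d=|B|^t$. By Carath\'eodory's theorem, there are finitely many unit vectors $e_o$ and positive probabilities $w_o$ such that $\sum_ow_o\proj{e_o}^{\otimes2}$ equals the Haar average $(I+\mathrm{SWAP})/(d(d+1))$. The operators $dw_o\proj{e_o}$ form a measurement, with outcome distributions $p(o|j)$. It is informationally complete, so none of these distributions is a mixture of the others. Like the uniform measurement studied in \cite{JRW}, it reveals little:
\[
\sum_o\frac{p(o|j)^2}{w_o}=\frac{d\,(1+\tr\rho_j^2)}{d+1}<2 .
\]
By Jensen's inequality, the outcome carries less than one bit of information about $j$. For uniform $j$, the equivocation $s$ is therefore at least $t\log|J|-1$.

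Alice sends $n$ uniform letters, and Bob measures each output. Independently for each letter, with probability $1-\theta$ he announces the outcome and records $\bot$. Otherwise he announces an independent uniform symbol and records the outcome. We construct one test for each party. In both, $\Delta$ is the dephasing in the classical basis, so the tests use only classical data.

For Alice's test, let $R$ hold her letter. Let $\psi$ on $RBE$ purify the state of one use, with a copy of the letter in $E$. Let $\cM$ prepare $\psi_{RE}$, let $X$ be the announcement, and let $\tau$ be the joint distribution of the outcome and the letter. An undetectable state arises from a channel from $B$ to $X$. The measurement that this channel induces has the statistics $p(o|j)$ on the spanning family $\{\rho_j\}$, so it is the prescribed one. Given $X=o$, the system $RE$ is then in the pure state proportional to $\langle e_o|\psi\rangle$. The model is thus rigid, with $L_o=\proj o_X$. For $Y=R$, its entropy parameter is $s$. Fix $\nu\in(0,\frac14)$, take the test and the tolerance $\xi$ from Lemma~\ref{lem:flat} and Theorem~\ref{thm:detect}, and choose $\theta\in(0,1)$ with $\theta\le\xi/2$.

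For Bob's test, dilate the process that maps Alice's input to the announcement and the record $D$, keeping a copy of the letter $j$ in $E$. Let $\cM$ be the marginal channel to $DE$. Let $X$ be the letter $j'$ that Alice later claims, and let $\tau$ be the honest distribution of the letter and the record. The classical statistics of an undetectable state are described by an input distribution $\chi(j)$ and an attack channel $q(j'|j,a)$, where $a$ is the announcement. Let $\bar q$ be the uniform average of $q$ over $a$. On the event $D\ne\bot$, undetectability reads
\[
\sum_j\chi(j)\,\bar q(j'|j)\,p(o|j)=|J|^{-t}p(o|j')\qquad\text{for all }j',o .
\]
Non-redundancy forces $\chi(j)\bar q(j'|j)=0$ for $j\ne j'$, and hence $\chi(j)q(j'|j,a)=0$ for every $a$. So Theorem~\ref{thm:detect} applies with $H$ the projector onto $j'\ne j$. With the resulting test, the probability that Alice passes while misreporting more than $\nu n$ letters tends to $0$.

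Color the strings of $n$ letters greedily, so that distinct strings within Hamming distance $2\nu n$ get different colors. This takes $N\le2^{n(h(2\nu)+2\nu t\log|J|)}$ colors. Let $\ell=\lfloor n(s-7\nu)-\log N\rfloor$. If her test succeeds, Alice sends the color of her string, a two-universal hash function, and $m$ masked by the hash of her string. Otherwise she aborts. To open, she sends the string. Bob checks its color, performs his test, and unmasks $m$.

Correctness follows from Theorem~\ref{thm:detect}. Hiding follows from Lemma~\ref{lem:min} and F2, since dephasing $R^n$ preserves the operator inequality in the lemma. For binding, at most one string of the announced color lies within distance $\nu n$ of the true one. So the commit phase determines one message such that any other is accepted with probability $o(1)$. Letting $\nu\to0$ and then $t\to\infty$ gives the rate $\log|J|$.

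\subsubsection{Converse}
Run an $\epsilon$-secure protocol with uniform $M$, and let Alice record her $n$ input letters. Let $\Sigma$ consist of these letters and the transcript of the commit phase. Given $\Sigma$, the systems of Alice and Bob are in a product state, by induction over the rounds. A cheating Alice can therefore replace her system by its state conditioned on $\Sigma$ and on either possible value of a parity $r\cdot M$, and then open honestly.

Given $\Sigma$, let $a\le\frac12$ be the probability of the less likely parity, and let $e$ be the probability that the honest opening fails. Alice can open the more likely parity with probability at least $1-2e$, and the other with probability at least $a-e$. Since $\mathbb E\,e\le\epsilon$, binding gives $\mathbb E\,a\le4\epsilon$.

Draw $\hat M$ independently from the distribution of $M$ given $\Sigma$. Then $\Pr(r\cdot\hat M\ne r\cdot M)\le8\epsilon$ for every $r$, so $\Pr(\hat M\ne M)\le16\epsilon$. By hiding and F5, the transcript carries at most $2\epsilon\ell+2$ bits about $M$. The letters add at most $n\log|J|$ bits. Fano's inequality gives $(1-18\epsilon)\ell\le n\log|J|+3$.

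\subsection{Justification for Algorithm~\ref{alg}}
We prove Theorem~\ref{thm:reduce}. Suppose that each of two channels is obtained from the other by a channel applied at the input. An honest Alice can then emulate either one with the other, and so can a cheating Alice, while nothing changes for Bob. The two channels therefore have the same capacity. The same argument applies at the output, with the roles exchanged.

Each step of the algorithm is an equivalence of one of these two kinds. Step 1) is undone by appending the states $\beta_k$. In step 2), $\cN=\cN\circ\Phi_\infty$, and all outputs of $\Phi_\infty$ are supported in the support of $\Phi_\infty(I)$. In step 3), $\cN$ factors through the channel that measures $j$ and traces out $N_j'$, and that channel is undone by appending fixed states. Since the dimensions cannot decrease forever, the algorithm ends.

At the end, all factors $N_k$ and $N_j'$ are trivial. This gives condition 1) of Definition~\ref{def:nm}, and the Koashi--Imoto theorem gives condition 3).

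For condition 2), we use an argument from \cite{Lindblad}. Let $\Upsilon_i$ be Kraus operators of the channel $\Phi$ chosen in the last pass through step 2). This channel fixes the full-rank operator $\Phi_\infty(I)$. Every Hermitian $W$ in the range of $\cN^*$ satisfies $\Phi^*(W)=W$, and therefore
\[
\sum_i[W,\Upsilon_i]^\dagger[W,\Upsilon_i]=\Phi^*(W^2)-W^2 .
\]
The right side has zero trace against $\Phi_\infty(I)$, so all the commutators vanish. Hence each $\Upsilon_i$ commutes with the algebra in step 3), and lies in the span of $\{P_j\}$. The Kraus operators of any other channel $\Phi'$ with $\cN\circ\Phi'=\cN$ lie in the span of the $\Upsilon_i$, since otherwise $(\Phi+\Phi')/2$ would have larger Choi rank than $\Phi$. This proves condition 2).

\section{Conclusions}\label{sec:conclusion}

We determined the commitment capacity of every finite-dimensional quantum channel assisted by a noiseless quantum link, against arbitrary cheating and with unrestricted interaction. Once the channel is reduced to a non-manipulable one, statistical tests confine each party to reading its own classical label. The capacity is the sum of the entropy of the environment given Alice's label and its entropy given Bob's.

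With a classical link, we found the capacity of non-redundant classical-quantum channels with spanning outputs, and showed that interaction increases it. We have not determined $C_c$ for general quantum channels, for which $C_q$ is an upper bound. Our quantum protocol also makes no attempt to save computation or noiseless communication, and we give no rate at which its errors vanish. Efficient protocols that achieve the capacity remain to be found.

\end{document}
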